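# The boundary of every generalized Stirling triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerov posed the problem of finding the extreme nonnegative solutions of $V_{n,k}=(a_n+b_k)V_{n+1,k}+V_{n+1,k+1}$. Gnedin and Pitman solved it for a one-parameter family of linear sequences, and so classified the exchangeable Gibbs partitions. We solve it for all sequences $(a_n)$, $(b_k)$. There are four types of boundary, distinguished by two explicit series and by whether $(b_k)$ is bounded below. We give a formula for every extreme solution, determine exactly when ratios of generalized Stirling numbers converge, and prove that every point of the Martin boundary is extreme.

## 1. Introduction

Let $(a_n)_{n\ge0}$ and $(b_k)_{k\ge0}$ be real sequences with
$$a_n+b_k>0\qquad(0\le k\le n).$$
This is our only hypothesis. The *generalized Stirling triangle* has vertices $(n,k)$, $0\le k\le n$. The flat edge $(n,k)\to(n+1,k)$ has weight $a_n+b_k$, and the up edge $(n,k)\to(n+1,k+1)$ has weight $1$. Let $\mathcal V$ be the compact convex set of nonnegative solutions of
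$$V_{n,k}=(a_n+b_k)V_{n+1,k}+V_{n+1,k+1},\qquad V_{0,0}=1,\tag{1}$$
with the topology of pointwise convergence. Let $\mathcal E$ be its set of extreme points. Every element of $\mathcal V$ is a unique mixture of elements of $\mathcal E$. The *boundary problem* is to find $\mathcal E$.

The weight of a path is the product of its edge weights. Let $d(n,k;N,\kappa)$ be the total weight of the paths from $(n,k)$ to $(N,\kappa)$. The numbers $d(N,\kappa)=d(0,0;N,\kappa)$ are the generalized Stirling numbers. Put
$$V^{N,\kappa}_{n,k}=d(n,k;N,\kappa)/d(N,\kappa).$$
The *Martin boundary* $\mathcal M$ is the set of limit points of the arrays $V^{N,\kappa}$ as $N\to\infty$. It is compact, and $\mathcal E\subset\mathcal M\subset\mathcal V$.

### Previous results

Kerov [K89, K03] introduced these triangles and gave partial results and conjectures, which Gnedin and Pitman list as open in [GP08]. The following cases have been treated.

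- Constant weights: the theorems of Hausdorff and de Finetti.
- $a_n=n+1$, $b_k=-\alpha(k+1)$: Gnedin and Pitman [GP06]. This is the classification of exchangeable Gibbs partitions.
- Constant $(b_k)$: sketched by Pitman [P78] and proved by Gnedin [G09].
- Constant $(a_n)$: see [K03, G09]. This includes the $q$-Pascal triangle of Kerov and Olshanski; see [GO09].
- $\sup b_k=\infty$: Gnedin [G09, §5]. The description given there requires $\sum_n(1+|a_n|)^{-1}=\infty$, as type I below shows.

When $(b_k)$ is bounded above and both sequences vary, to my knowledge only particular parametric families had been solved. The method of [GP06] needs a candidate family of solutions, together with a scale $c_n$ on which the limit of $K_n/c_n$ separates them. In general neither is available (see Section 8).

### What is new

We solve the problem for every pair of sequences, with no monotonicity, growth or regularity assumption. The main tool is the score martingale of a family of product solutions, combined with the positivity identity (9). Together they reduce extremality to the divergence of an explicit series. When the series converges, the limit of the score parametrizes the boundary, and we compute its law exactly. No asymptotic formula for Stirling numbers is used as input.

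## 2. Results

### Notation

For a complex parameter $z$ put
$$\phi^z_{n,k}=\frac{\prod_{i<k}(z-b_i)}{\prod_{j<n}(z+a_j)},\qquad \phi^\infty_{n,k}=\mathbf 1(k=n).$$
These well-known arrays solve (1), although they need not be nonnegative. Let
$$\beta_r=\max(b_0,\dots,b_r),\qquad \beta=\sup_k b_k,\qquad D=\sum_n(a_n+b_n).$$
If $D=\infty$, put $\psi=\phi^\infty$. If $D<\infty$, define $\psi\in\mathcal V$ by
$$\psi_{n,n}=D^{-1}\sum_{j\ge n}(a_j+b_j),\qquad \psi_{n,n-1}=D^{-1},\qquad \psi_{n,k}=0\quad(k<n-1).$$

When $\beta<\infty$, fix a real $\theta>\beta$ and put
$$s_k=\frac1{\theta-b_k},\qquad t_n=\frac1{\theta+a_n},\qquad m=\inf_k s_k,$$
$$M(n,k)=M_\theta(n,k)=\sum_{i<k}s_i-\sum_{j<n}t_j .$$
Thus $0<t_n<s_k\le(\theta-\beta)^{-1}$ whenever $k\le n$. The two series are
$$\Sigma_1=\sum_n\frac1{1+|a_n|},\qquad \Sigma_2=\sum_n(s_n-t_n)(s_n+t_n-m).$$
We set $\Sigma_2=\infty$ if $\beta=\infty$. Finiteness of $\Sigma_2$ does not depend on $\theta$ (Lemma 4).

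### The four types

**Type I: $\Sigma_1<\infty$.** For $r\ge0$ define
$$A_r(z)=\frac1{\prod_{i\le r}(z-b_i)}\prod_{n\ge0}\frac{z+a_n}{b_0+a_n},\qquad W^r_{n,k}=\frac{\oint\phi^z_{n,k}A_r(z)\,dz}{\oint A_r(z)\,dz},$$
where the contour surrounds $b_0,\dots,b_r$.

**Type II: $\Sigma_1=\Sigma_2=\infty$.** If $\beta<\infty$, define
$$\hat\theta(n,k)=\sup\{\theta>\beta: M_\theta(n,k)>0\}\in[\beta,\infty],$$
with $\sup\emptyset=\beta$. This is the maximum likelihood estimate of $\theta$. If $\beta=\infty$, put $\hat\theta\equiv\infty$.

**Type III: $\Sigma_1=\infty$, $\Sigma_2<\infty$, $\inf b_k>-\infty$.** Adding a constant to all $a_n$ and subtracting it from all $b_k$ does not change the triangle, so assume $\inf b_k=0$. Put
$$H=\{n:a_n\le1\},\qquad L=\{n:a_n>1\},\qquad h_n=|H\cap[0,n)|.$$
For integers $j<|L|$ define
$$G(z)=\prod_{n\in H}\frac{z+a_n}{z-b_n}\prod_{n\in L}\frac{1+z/a_n}{1-b_n/z},\qquad X^j_{n,k}=\frac{[z^j]\,\phi^z_{n,k}G(z)}{[z^j]\,G(z)},$$
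where $[z^j]$ denotes a Laurent coefficient in $|z|>\beta$.

**Type IV: $\Sigma_1=\infty$, $\Sigma_2<\infty$, $\inf b_k=-\infty$.** Put $y^*=\sum_n(s_n-t_n)\le\infty$. For real $y<y^*$ define
$$F(z)=\prod_{n\ge0}\frac{1+zt_n}{1+zs_n}\,e^{z(s_n-t_n)},\qquad Y^y_{n,k}=\frac{\int_{\mathcal C}\phi^{\theta+z}_{n,k}F(z)e^{-zy}\,dz}{\int_{\mathcal C}F(z)e^{-zy}\,dz},$$
where $\mathcal C$ runs along rays from $\infty e^{-2\pi i/3}$ to $0$ to $\infty e^{2\pi i/3}$.

That these expressions converge and have nonzero denominators is part of the theorem.

**Theorem 1.** *For every generalized Stirling triangle, $\mathcal M=\mathcal E$. This set consists of the following arrays.*

| Type | Extreme solutions |
|---|---|
| I | $W^r\ (r\ge0)$; $\psi$; $\phi^\infty$ |
| II | $\phi^{\beta_r}\ (r\ge0)$; $\phi^x\ (\beta\le x\le\infty)$ |
| III | $\phi^{\beta_r}\ (r\ge0)$; $\phi^\beta$; $X^j\ (j\in\mathbb Z,\ j<\lvert L\rvert)$; $\psi$; $\phi^\infty$ |
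| IV | $\phi^{\beta_r}\ (r\ge0)$; $\phi^\beta$; $Y^y\ (-\infty<y<y^*)$; $\psi$; $\phi^\infty$ |

The lists may contain repetitions. For example, $\psi=X^{|L|-1}$ in type III when $L$ is finite.

**Theorem 2.** *Let $N\to\infty$. Then $V^{N,N}\to\phi^\infty$. For fixed $r$, $V^{N,r}$ tends to $W^r$ in type I and to $\phi^{\beta_r}$ in the other types. Along any sequence of vertices with $\kappa\to\infty$ and $\kappa<N$, the following hold.*

- **Type I.** *$V^{N,\kappa}\to\psi$.*
- **Type II.** *$V^{N,\kappa}$ converges if and only if $\hat\theta(N,\kappa)$ has a limit $x\in[\beta,\infty]$. It then converges to $\phi^x$.*
- **Type III.** *$V^{N,\kappa}$ converges if and only if $\kappa-h_N$ has a limit $j\in\mathbb Z\cup\{\pm\infty\}$. It then converges to $X^j$, where $X^{-\infty}=\phi^\beta$ and $X^{+\infty}=\psi$.*
- **Type IV.** *$V^{N,\kappa}$ converges if and only if $M(N,\kappa)$ has a limit $y\in[-\infty,y^*]$. It then converges to $Y^y$, where $Y^{-\infty}=\phi^\beta$ and $Y^{y^*}=\psi$.*

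In each type we prove three things: the listed arrays are extreme, the stated conditions imply convergence, and distinct values of $x$, $j$ or $y$ give distinct limits. This suffices. Every sequence of vertices with $N\to\infty$ has a subsequence satisfying one of the conditions, which gives the "only if" statements and shows that $\mathcal M$ is contained in the list. The list is contained in $\mathcal E\subset\mathcal M$, so Theorem 1 follows.

## 3. The order structure

Each $V\in\mathcal V$ defines a Markov law $P_V$ on infinite paths $(K_n)_{n\ge0}$ from the root. An initial segment ending at $(n,k)$ has probability equal to its weight times $V_{n,k}$. Write $K_\infty=\lim K_n$.

We use the following standard facts [D78, DF84]; compare [GP06, Lemma 5].

> For every $V\in\mathcal V$, the limit $U=\lim_nV^{n,K_n}$ exists and lies in $\mathcal E$, $P_V$-almost surely. The conditional law of the path given its tail $\sigma$-field is $P_U$, and so $V=\mathbb E_VU$. The solution $V$ is extreme if and only if $U$ is almost surely constant.

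In particular, distinct extreme solutions have mutually singular laws. Also, if $P_V$-almost every path eventually coincides with one fixed path, then $V$ is extreme and is the limit of $V^{N,\kappa}$ along that path. This applies to $\phi^\infty$ and the path $\kappa=N$. When $D<\infty$, it applies to $\psi$ and the path $\kappa=N-1$, since under $P_\psi$ there is exactly one flat step.

Put $\pi(V)=V_{1,1}=P_V(K_1=1)$ and $\pi^{N,\kappa}=V^{N,\kappa}_{1,1}$. Then $\pi(V)=\mathbb E_V\,\pi^{n,K_n}$ for all $n\ge1$.

The coupling in the next lemma and the use of $\pi$ as a coordinate come from [GP06, GP08, G09]. An analogue of (c) for planar directed polymers is proved in [JRS26].

**Lemma 1.**

(a) *For $N\ge1$, $\pi^{N,\kappa}$ is strictly increasing in $\kappa$.*

(b) *If $Z\in\mathcal E$, $V\in\mathcal M$ and $\pi(V)=\pi(Z)$, then $V=Z$. Hence $V^{N,\kappa}\to Z$ whenever $N\to\infty$ and $\pi^{N,\kappa}\to\pi(Z)$.*

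(c) *$\mathcal E$ is closed.*

*Proof.* (a) Choose a path from the root to $(N,\kappa)$ with probability proportional to its weight. Read backwards, it is a Markov chain whose transition probabilities do not depend on $(N,\kappa)$. Run two such chains from $\kappa<\kappa'$, independently until they meet and together afterwards. Their steps are $0$ or $-1$, so they stay ordered.

With positive probability, the lower chain descends whenever it can and the upper chain descends only when it must. They are then at $0$ and $1$ at time $1$. This proves (a).

(b) Write $V=\lim_i V^{N_i,\kappa_i}$, and $Z=\lim_n V^{n,\omega_n}$ for a path $\omega$. Along a subsequence, either $\kappa_i\le\omega_{N_i}$ always or $\kappa_i\ge\omega_{N_i}$ always. A weak limit of the couplings in (a) gives a coupling $(K,K')$ of $P_V$ and $P_Z$ with $K\le K'$ almost surely, or with $K\ge K'$ almost surely. If $\pi(V)=\pi(Z)$, then $\mathbb E\,\pi^{n,K_n}=\mathbb E\,\pi^{n,K'_n}$. By (a), $K_n=K'_n$ almost surely for every $n$.

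(c) Let $Z_i\in\mathcal E$ converge to $V$. Then $V\in\mathcal M$. Suppose $V$ is not extreme. By (b), $\pi(U)$ is not $P_V$-almost surely constant, so its mean $\pi(V)$ lies strictly between its essential infimum and supremum. The same then holds for $\pi(Z_i)$ when $i$ is large. But the ordered coupling of $P_V$ and $P_{Z_i}$ constructed in (b) shows that $\pi(U)\le\pi(Z_i)$ almost surely or $\pi(U)\ge\pi(Z_i)$ almost surely. This is a contradiction. ∎

We also need the divided-difference formula
$$d(n,k;N,\kappa)=\frac1{2\pi i}\oint\frac{\phi^z_{n,k}}{\phi^z_{N,\kappa}}\,\frac{dz}{z-b_\kappa}\qquad(n\le N),\tag{2}$$
where the contour surrounds $b_0,\dots,b_\kappa$. To prove it, iterate (1) to get $\phi^z_{n,k}=\sum_l d(n,k;N,l)\phi^z_{N,l}$. The function $\phi^z_{N,l}/\bigl(\phi^z_{N,\kappa}(z-b_\kappa)\bigr)$ is a polynomial for $l>\kappa$ and is $O(z^{-2})$ for $l<\kappa$. So only $l=\kappa$ contributes.

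## 4. The ends of the boundary, and type I

**Lemma 2.**

(a) *If $\Sigma_1<\infty$, then $W^r$ is extreme and $V^{N,r}\to W^r$.*

(b) *If $\Sigma_1=\infty$, then $\phi^{\beta_r}$ and $\phi^\beta$ are extreme, and $V^{N,r}\to\phi^{\beta_r}$.*

*Proof.* (a) Since $a_n>-b_0$ and $\Sigma_1<\infty$, we have $a_n\to+\infty$, and the infinite product in $A_r$ is entire. Put
$$c_N=\prod_{j<N}(b_0+a_j),\qquad p_N=\prod_{r\le j<N}(b_r+a_j).$$
By (2),
$$d(n,k;N,r)/c_N\to\frac1{2\pi i}\oint\phi^z_{n,k}A_r(z)\,dz.$$
The ratio $p_N/c_N$ has a finite positive limit, and $d(N,r)\ge p_N$. So $\delta_N=d(N,r)/p_N$ has a limit $\delta\in[1,\infty)$, the denominator of $W^r$ is nonzero, and $V^{N,r}\to W^r$. Moreover,
$$P_{W^r}(K_n=r)=\lim_N\frac{d(n,r)\,p_N/p_n}{d(N,r)}=\frac{\delta_n}{\delta},$$
which tends to $1$. Thus $K_\infty=r$ almost surely, and $W^r$ is extreme.

(b) Call $r$ a *record* if $b_r>b_k$ for all $k<r$. For a record $r$, the array $\phi^{b_r}$ is nonnegative, and its chain steps up from $(n,k)$, $k\le r$, with probability $(b_r-b_k)/(b_r+a_n)$. Since $\Sigma_1=\infty$, we have $K_\infty=r$ almost surely. So $\phi^{b_r}$ is extreme and equals $\lim_N V^{N,r}$. Every $\beta_r$ is a record value, and $\phi^\beta=\lim_r\phi^{\beta_r}$ is extreme by Lemma 1(c).

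Conversely, suppose $K_\infty=r$ almost surely under some $P_V$. We show that $r$ is a record. For $k\le r\le n$ put $g_k(n)=p_nV_{n,k}$ and $\varepsilon_n=1/(b_r+a_n)$, so that $\sum\varepsilon_n=\infty$. Then $g_r$ is a positive constant, and for $k<r$,
$$g_k(n)=\bigl(1-(b_r-b_k)\varepsilon_n\bigr)g_k(n+1)+\varepsilon_ng_{k+1}(n+1).$$
Both coefficients are positive. Suppose $g_{k+1}\ge c>0$, and put $\eta=b_r-b_k$. If $\eta\le0$, then $g_k(n)\ge g_k(n+1)+c\varepsilon_n$ for all $n$, which is impossible. So $\eta>0$, and
$$g_k(n)-\frac c\eta\ \ge\ (1-\eta\varepsilon_n)\Bigl(g_k(n+1)-\frac c\eta\Bigr)\ \ge\ \cdots\ \ge\ -\frac c\eta\prod_{j=n}^{N}(1-\eta\varepsilon_j).$$
Letting $N\to\infty$ gives $g_k\ge c/\eta$. By downward induction on $k$, the index $r$ is a record.

Now let $r$ be arbitrary, and let $V$ be a limit point of $V^{N,r}$. Under $P_V$ we have $K_\infty\le r$, so almost surely $U=\phi^{b_l}$ for some record $l\le r$. The function $\pi(\phi^x)=(x-b_0)/(x+a_0)$ increases on $[b_0,\infty]$, so $\pi(V)\le\pi(\phi^{\beta_r})$. Comparison with the last record $l\le r$, using Lemma 1(a), gives the reverse inequality. By Lemma 1(b), $V=\phi^{\beta_r}$. ∎

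Counting paths with one flat step gives
$$1-\pi^{N,N-1}=\frac{a_0+b_0}{\sum_{n<N}(a_n+b_n)}\longrightarrow\frac{a_0+b_0}{D}=1-\pi(\psi).$$
By Lemmas 1(a) and 2, every sequence with $\kappa\to\infty$ and $\kappa<N$ therefore satisfies
$$\limsup\pi^{N,\kappa}\le\pi(\psi),\qquad\text{and, if }\Sigma_1=\infty,\quad\liminf\pi^{N,\kappa}\ge\pi(\phi^\beta).\tag{3}$$

For real $\theta>\beta$ write $P_\theta=P_{\phi^\theta}$. Under $P_\theta$ the chain steps up from $(n,k)$ with probability $t_n/s_k\in(0,1)$. Put
$$\Phi^z_{n,k}=\frac{\phi^{\theta+z}_{n,k}}{\phi^\theta_{n,k}}=\frac{\prod_{i<k}(1+zs_i)}{\prod_{j<n}(1+zt_j)}.\tag{4}$$
By (1), $\Phi^z_{n,K_n}$ is a $P_\theta$-martingale for every complex $z$ other than the points $-1/t_j$.

**Lemma 3.** *Let $\beta<\infty$ and $\mathcal F\subset\mathcal E$. Suppose that for every $\theta>\beta$, $P_\theta$-almost surely either $U\in\mathcal F$ or $K_n=n$ for all $n$. Then*
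$$\inf\pi(\mathcal F)\le\pi(\phi^\beta),\qquad\sup\pi(\mathcal F)\ge\pi(\psi).$$

*Proof.* We have $\pi(\phi^\theta)=\mathbb E_\theta\,\pi(U)\ge\inf\pi(\mathcal F)$. Letting $\theta\downarrow\beta$ gives the first bound. Next,
$$\frac{a_0+b_0}{\theta+a_0}=\mathbb E_\theta\bigl(1-\pi(U)\bigr)\ge\bigl(1-\sup\pi(\mathcal F)\bigr)\Bigl(1-\prod_{n<N}\frac{\theta-b_n}{\theta+a_n}\Bigr),$$
because the last factor is $P_\theta(K_N<N)$. Multiply by $\theta$ and let $\theta\to\infty$. This gives
$$a_0+b_0\ge\bigl(1-\sup\pi(\mathcal F)\bigr)\sum_{n<N}(a_n+b_n).$$
Now let $N\to\infty$. ∎

**Proof of the theorems in type I.** It remains to show that
$$\sup_r\pi(W^r)\ge\pi(\psi).\tag{5}$$
Indeed, (3), (5) and Lemma 1 then give $V^{N,\kappa}\to\psi$ whenever $\kappa\to\infty$ and $\kappa<N$.

Suppose $\beta=\infty$. Under the law of $\phi^{\beta_r}$ we have $K_\infty\le r$, so $\pi(W^r)\ge\pi(\phi^{\beta_r})\to1$. This proves (5).

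Suppose $\beta<\infty$, and let $\theta>\beta$ and $z>0$. Since $\sum t_j<\infty$ and $s_j>t_j$, the limit of $\Phi^z_{n,K_n}$ is at least $1$ on $\{K_\infty=\infty\}$. Fatou's lemma gives
$$P_\theta(K_\infty=\infty\mid K_n=k)\le\Phi^z_{n,k}.$$
For $k<n$ the right side tends to $0$ as $z\to\infty$. So almost surely either $K_n\equiv n$, or $K_\infty<\infty$ and $U=W^{K_\infty}$. Lemma 3 gives (5). ∎

## 5. The score martingale, and type II

If $\Sigma_1=\infty$ and $\beta=\infty$, both theorems follow from Lemmas 1 and 2 and (3). **From now on $\Sigma_1=\infty$ and $\beta<\infty$.** Then $\sum t_n=\infty$, so
$$\text{every path along which }M(n,K_n)\text{ is bounded has }K_n\to\infty.\tag{6}$$

**Lemma 4.** *Finiteness of $\Sigma_2$ does not depend on $\theta>\beta$. If $\inf b_k=0$, then $\Sigma_2<\infty$ if and only if*
$$\sum_{n\in H}(a_n+b_n)+\sum_{n\in L}\Bigl(b_n+\frac1{a_n}\Bigr)<\infty.\tag{7}$$

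*Proof.* Note that $s_n-t_n=(a_n+b_n)s_nt_n$. If $\inf b_k=-\infty$, then $m=0$ and the $n$th term of $\Sigma_2$ is $(a_n+b_n)s_nt_n(s_n+t_n)$. Changing $\theta$ changes $s_n$ and $t_n$ by factors bounded away from $0$ and $\infty$.

Otherwise normalize $\inf b_k=0$, so that $m=1/\theta$ and $s_n\asymp1$. On $H$ we have $t_n\asymp1$, so $s_n+t_n-m\asymp1$ and $s_n-t_n\asymp a_n+b_n$. On $L$ we have $s_n-t_n\ge1/\theta-1/(\theta+1)$, so $s_n-t_n\asymp1$, while $(s_n-m)+t_n\asymp b_n+1/a_n$. ∎

Put
$$Q(n,k)=\sum_{i<k}s_i^2-\sum_{j<n}t_j^2,\qquad M_n=M(n,K_n),\qquad Q_n=Q(n,K_n).$$
Then $M=\partial_\theta\log\phi^\theta$ and $Q=-\partial_\theta M$. With $\xi_n=K_{n+1}-K_n$, we have $M_{n+1}-M_n=s_{K_n}\xi_n-t_n$. So $(M_n)$ is a $P_\theta$-martingale with bounded increments. Direct calculation gives its predictable quadratic variation and a decomposition of $Q_n$:
$$\langle M\rangle_n=\sum_{j<n}t_j(s_{K_j}-t_j),\qquad Q_n=\langle M\rangle_n+\sum_{j<n}s_{K_j}(M_{j+1}-M_j).\tag{8}$$

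Let $m_k=\min(s_0,\dots,s_k)$. Regrouping terms gives the key identity
$$Q(n,k)-m_kM(n,k)=\sum_{i<k}(s_i-t_i)(s_i+t_i-m_k)+\sum_{k\le j<n}t_j(m_k-t_j).\tag{9}$$
*Every term on the right is positive*, because $s_i\ge m_k$ for $i\le k$ and $t_j<m_k$ for $j\ge k$.

We use one standard martingale theorem [S96, Ch. VII, §5]. For a martingale with uniformly bounded increments, the following events agree almost surely: it converges to a finite limit; it is bounded below; its predictable quadratic variation is finite.

**Proposition 5.**

(a) *If $\Sigma_2=\infty$, then $\phi^\theta$ is extreme.*

(b) *If $\Sigma_2<\infty$, then $M_n$ converges $P_\theta$-almost surely and in $L^2$ to a limit $M_\infty$.*

*Proof.* (a) Suppose $\phi^\theta$ is not extreme, and take independent copies $K,K'$ of the chain. By Lemma 1(b), $\pi(U)<\pi(U')$ with positive probability. On that event $K_n<K'_n$ eventually, by Lemma 1(a). So the martingale $M'_n-M_n$ is bounded below there, and its quadratic variation $\langle M\rangle_\infty+\langle M'\rangle_\infty$ is finite.

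Thus $\langle M\rangle_\infty<\infty$ with positive probability. Almost surely on this event $M_n$ converges. So does the martingale transform in (8), since $(s_k)$ is bounded. Hence there is a path along which both $M_n$ and $Q_n$ are bounded.

Along this path the left side of (9) is bounded, and $K_n\to\infty$ by (6). Since $m_k\to m$, Fatou's lemma applied to the first sum in (9) gives $\Sigma_2<\infty$.

(b) The function $Q(n,k)-mM(n,k)$ is nondecreasing in $k$, and at $k=n$ it is a partial sum of $\Sigma_2$. By (8) and $\mathbb E_\theta M_n=0$,
$$\mathbb E_\theta M_n^2=\mathbb E_\theta Q_n=\mathbb E_\theta(Q_n-mM_n)\le\Sigma_2.\qquad∎$$

**Proof of the theorems in type II.** The listed arrays are extreme by Lemma 2 and Proposition 5(a), and $\pi(\phi^x)$ is continuous and strictly increasing in $x$. It remains to prove convergence.

For $n\ge1$, (9) shows that $\theta\mapsto M_\theta(n,k)$ has a negative derivative at each of its zeros. So it has at most one zero. Hence $\theta\mapsto\phi^\theta_{n,k}$ increases on $(\beta,\hat\theta)$ and decreases on $(\hat\theta,\infty)$. Also, $\hat\theta(n,k)$ is nondecreasing in $k$.

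The laws $P_\theta$ are mutually singular. So for $0<\varepsilon<\theta-\beta$, the likelihood ratios $\Phi^{\pm\varepsilon}_{n,K_n}$ tend to $0$ almost surely under $P_\theta$. By unimodality, $\hat\theta(n,K_n)\to\theta$ almost surely. For every real $\theta>\beta$ there is therefore a path $\omega^\theta$ with
$$\hat\theta(n,\omega^\theta_n)\to\theta,\qquad\pi^{n,\omega_n^\theta}\to\pi(\phi^\theta).$$

Let $\kappa\to\infty$ and $\hat\theta(N,\kappa)\to x$. If $\beta<\theta<x$, then eventually $\kappa>\omega^\theta_N$, so $\liminf\pi^{N,\kappa}\ge\pi(\phi^\theta)$. Likewise, $\limsup\pi^{N,\kappa}\le\pi(\phi^\theta)$ if $\theta>x$. Together with (3), these bounds give $\pi^{N,\kappa}\to\pi(\phi^x)$. Lemma 1(b) completes the proof. ∎

## 6. Type III

Normalize $\inf b_k=0$. By (7) and $\Sigma_1=\infty$, the set $H$ is infinite. Let $\mu_k=\min(b_0,\dots,b_k)$, which decreases to $0$. Positivity of the weights gives
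$$b_i<(a_i+b_i)+\mu_k\qquad(i\ge k).\tag{10}$$
By (7) and (10), $b_n\to0$. It follows from (7) that $a_n\to0$ along $H$, and $a_n\to\infty$ along $L$ if $L$ is infinite.

By (7), the product $G$ converges locally uniformly in $|z|>\beta$. Each factor has nonnegative Laurent coefficients and constant term at least $1$. Factors from $H$ have a positive coefficient of $z^{-1}$, and factors from $L$ have a positive coefficient of $z$. Hence $g_j=[z^j]G>0$ for every integer $j<|L|$.

Fix such a $j$ and let $\kappa=h_N+j$. Then $\kappa\to\infty$, and $\kappa<N$ for large $N$. We claim that
$$\sum_{\kappa\le i<N}b_i\to0.\tag{11}$$
By (10), this sum is at most a tail of the series (7) plus
$$\mu_\kappa(h_N-h_\kappa)=\mu_\kappa\bigl(|L\cap[0,\kappa)|-j\bigr).$$
The last expression tends to $0$ by dominated convergence, since $\mu_\kappa\le b_i$ for $i<\kappa$ and $\sum_{i\in L}b_i<\infty$. This proves (11).

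Let $G_N$ be the product of the factors of $G$ with $n<N$, and let $c_N=\prod_{n\in L,\,n<N}a_n$. From the definitions,
$$\frac1{\phi^z_{N,\kappa}}=c_N\,G_N(z)\,z^{-j}\prod_{\kappa\le i<N}(1-b_i/z).$$
Insert this into (2), on a fixed circle of radius greater than $\beta$, and use (11). We obtain
$$d(n,k;N,\kappa)/c_N\to[z^j]\,\phi^z_{n,k}G(z).$$
Therefore, for every $\theta>\beta$,
$$V^{N,h_N+j}\to X^j,\qquad P_\theta(K_N=h_N+j)\to\frac{g_j\theta^j}{G(\theta)}>0.\tag{12}$$

By Proposition 5(b), $s_{K_n}\xi_n-t_n\to0$ almost surely under $P_\theta$. By (6), $s_{K_n}\to1/\theta$. Also $t_n-\mathbf 1_H(n)/\theta\to0$. Hence $\xi_n=\mathbf 1_H(n)$ for all large $n$, so $K_n-h_n$ is eventually equal to a random integer $J\le|L|$. Equality holds only on the path $K_n\equiv n$.

By (12), each event $\{J=j\}$ with $j<|L|$ has positive probability, and $U=X^j$ on it. So $X^j$ is extreme. Since $J$ is tail-measurable, $P_{X^j}=P_\theta(\,\cdot\mid J=j)$, and the $X^j$ are distinct. By Lemma 1, $\pi(X^j)$ is strictly increasing in $j$.

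Finally, (3) and Lemma 3 give
$$\inf_j\pi(X^j)=\pi(\phi^\beta),\qquad\sup_j\pi(X^j)=\pi(\psi).$$
The cases $\kappa-h_N\to\pm\infty$ now follow from (3) and Lemma 1. This proves both theorems in type III. ∎

## 7. Type IV

Here $m=0$ and $\sum(s_n^2-t_n^2)<\infty$. Put $y_l=M(l,l)=\sum_{n<l}(s_n-t_n)$, which increases to $y^*$. On $\Omega=\mathbb C\setminus(-\infty,\beta-\theta]$, the $n$th factor of $F$ is
$$F_n(z)=\exp\int_{t_n}^{s_n}\frac{z^2u}{1+zu}\,du.$$
So $F$ converges locally uniformly on $\Omega$ and has no zeros there.

Let $\Delta=\{z:\pi/2\le|\arg z|\le2\pi/3\}\cup\{0\}$. For $z\in\Delta$ and $u\ge0$,
$$\operatorname{Re}\frac{z^2u}{1+zu}=u\,\frac{\operatorname{Re}(z^2)+u|z|^2\operatorname{Re}z}{|1+zu|^2}\le0.$$
Thus $|F_n|\le1$ on $\Delta$. The rational function $\Phi^z_{n,k}\prod_{i<l}\frac{1+zt_i}{1+zs_i}$ is bounded on $\Delta$. Hence, for all $n,k,l$,
$$|F(z)\Phi^z_{n,k}|\le C_{n,k,l}\,e^{y_l\operatorname{Re}z}\qquad(z\in\Delta).\tag{13}$$

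### Step 1. The law of $M_\infty$

For $z\in\Omega$, (4) can be written as
$$\Phi^z_{n,k}=e^{zM(n,k)}\prod_{i<k}F_i(z)^{-1}\cdot\exp\sum_{k\le j<n}\int_0^{t_j}\frac{z^2u}{1+zu}\,du .$$
For fixed $z$, the modulus of the last exponent is at most a constant times
$$\sum_{k\le j<n}t_j^2\le m_k\sum_{k\le j<n}t_j=m_ky_k-m_kM(n,k).$$
We have $m_k\to0$, and $m_k(s_i-t_i)\le s_i^2-t_i^2$ for $i<k$. So $m_ky_k\to0$ by dominated convergence. Proposition 5(b) and (6) now give
$$\Phi^z_{n,K_n}\to e^{zM_\infty}/F(z)\qquad P_\theta\text{-almost surely}.\tag{14}$$

For real $z\in\Omega$, the left side of (14) is the likelihood ratio of $P_{\theta+z}$ to $P_\theta$ up to time $n$. Its limit is positive, so $P_\theta\ll P_{\theta+z}$. Since $\theta>\beta$ was arbitrary, *all the laws $P_\theta$ are equivalent*.

For imaginary $z$ we have $|\Phi^z_{n,k}|\le|\Phi^z_{n,n}|\le1/|F(z)|$. The martingale in (14) is then bounded, and
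$$\mathbb E_\theta\bigl[e^{zM_\infty}\mid K_n=k\bigr]=F(z)\Phi^z_{n,k}\qquad(z\in i\mathbb R).\tag{15}$$
If $k<n$, this characteristic function vanishes at infinity, so the conditional law has no atoms. Also $M_n\le y_n<y^*$. Hence
$$P_\theta\text{-almost surely, either }M_\infty<y^*\text{ or }K_n\equiv n.\tag{16}$$

### Step 2. Densities

Convolve the conditional law in (15) with a centered Gaussian of variance $2\varepsilon$. The resulting density is
$$\frac1{2\pi i}\int_{i\mathbb R}F(z)\Phi^z_{n,k}\,e^{\varepsilon z^2-zy}\,dz.$$
On $\Delta$ we have $\operatorname{Re}(z^2)\le-|z|^2/2$, so (13) allows us to move the contour to $\mathcal C$. On $\mathcal C$ the integrand is bounded by $C_{n,k,l}\,e^{-(y_l-y)|z|/2}$, uniformly in $\varepsilon$. As $\varepsilon\to0$, the densities therefore converge locally uniformly on $(-\infty,y^*)$. On that interval the conditional law has the continuous density
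$$f_{n,k}(y)=\frac1{2\pi i}\int_{\mathcal C}F(z)\Phi^z_{n,k}\,e^{-zy}\,dz\ \ge0 .$$

We check that $f=f_{0,0}$ is strictly positive there. Since $\Phi^z_{1,0}=1/(1+zt_0)$, (15) shows that $f_{1,0}$ is the density of $M_\infty-t_0\mathbf e$, where $\mathbf e$ is an independent standard exponential variable. Thus
$$f_{1,0}(y)=t_0^{-1}\,\mathbb E_\theta\bigl[e^{-(M_\infty-y)/t_0};\,M_\infty>y\bigr]\qquad(y<y^*),$$
both sides being continuous. This is positive, because $\mathbb E_\theta[M_\infty\mid K_l=l]=y_l>y$ for large $l$. Hence $f\ge(1-t_0/s_0)f_{1,0}>0$.

It follows that
$$Y^y_{n,k}=\phi^\theta_{n,k}\,f_{n,k}(y)/f(y)$$
is well defined, nonnegative and continuous in $y<y^*$. It solves (1) by linearity. By Bayes' formula, $P_{Y^y}$ is a version of $P_\theta(\,\cdot\mid M_\infty=y)$. So
$$P_{Y^y}(M_n\to y)=1\tag{17}$$
for all $y$ in a set $\mathcal Y$ of full Lebesgue measure in $(-\infty,y^*)$.

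### Step 3. Extremality

For $y\in\mathcal Y$, let $I_y$ be the closed interval from the essential infimum to the essential supremum of $\pi(U)$ under $P_{Y^y}$.

Let $y<y'$ in $\mathcal Y$. Since $M(n,k)$ increases in $k$, a path with $M_n\to y$ eventually lies below any path with $M_n\to y'$. By (17) and Lemma 1(a), $\max I_y\le\min I_{y'}$. So only countably many of the intervals $I_y$ have positive length. Remove those values of $y$ from $\mathcal Y$.

For the remaining $y$, Lemma 1(b) shows that $U$ is almost surely constant, so $Y^y$ is extreme. These solutions are distinct by (17), so $\pi(Y^y)$ is strictly increasing on the dense set $\mathcal Y$. By continuity and Lemma 1(c), **every** $Y^y$ is extreme, and $\pi(Y^y)$ is strictly increasing on all of $(-\infty,y^*)$.

### Step 4. Convergence

For each $y\in\mathcal Y$ choose a path $\omega^y$ with
$$M(n,\omega^y_n)\to y,\qquad\pi^{n,\omega^y_n}\to\pi(Y^y).$$
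This path tends to infinity by (6), and it is not the diagonal because $y<y^*$. So (3) gives $\pi(\phi^\beta)\le\pi(Y^y)\le\pi(\psi)$.

By (16) and Steps 2 and 3, $P_\theta$-almost surely either $U=Y^{M_\infty}$ with $M_\infty<y^*$, or $K_n\equiv n$. Since all the laws $P_\theta$ are equivalent, Lemma 3 applies to the family $\{Y^y:y<y^*\}$. Therefore
$$\lim_{y\to-\infty}\pi(Y^y)=\pi(\phi^\beta),\qquad\lim_{y\uparrow y^*}\pi(Y^y)=\pi(\psi).$$
So $y\mapsto\pi(Y^y)$ is continuous and strictly increasing on $[-\infty,y^*]$.

Now let $\kappa\to\infty$, $\kappa<N$ and $M(N,\kappa)\to x\in[-\infty,y^*]$. Comparison with the paths $\omega^y$, $y\in\mathcal Y$, gives
$$\liminf\pi^{N,\kappa}\ge\pi(Y^y)\quad(y<x),\qquad\limsup\pi^{N,\kappa}\le\pi(Y^y)\quad(y>x).$$
Together with (3), this yields $\pi^{N,\kappa}\to\pi(Y^x)$. By Lemma 1(b), $V^{N,\kappa}\to Y^x$. This completes the proof of Theorems 1 and 2. ∎

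## 8. Examples

**Exchangeable Gibbs partitions.** Take $a_n=n+1$ and $b_k=-\alpha(k+1)$ with $\alpha<1$.

- For $\alpha<0$ we have $\beta=\infty$, and type II gives a discrete boundary.
- For $\alpha=0$ the series (7) diverges, and type II gives the Ewens family.
- For $0<\alpha<1$ the triangle has type IV.

In the last case take $\theta=0$ and put $c=\gamma(1/\alpha-1)$, where $\gamma$ is Euler's constant. Then
$$F(z)=e^{cz}\,\frac{\Gamma(1+z/\alpha)}{\Gamma(1+z)},\qquad M(N,\kappa)=\frac1\alpha\log\frac{\kappa}{N^\alpha}+c+o(1)\quad(\kappa\to\infty).$$
This recovers the boundary theorem of [GP06], and (15) recovers the Mittag-Leffler law of $\lim K_n/n^\alpha$. Neither the paintbox representation nor stable subordinators are needed.

**Block-dependent discounts.** Let $\alpha_1,\alpha_2,\ldots<1$ be arbitrary. Give a partition of $\{1,\dots,n\}$ whose blocks, in order of least elements, have sizes $n_1,\dots,n_k$ the probability
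$$V_{n-1,k-1}\prod_{i=1}^k(1-\alpha_i)(2-\alpha_i)\cdots(n_i-1-\alpha_i).$$
These laws are consistent in $n$ exactly when $V$ solves (1) with $a_n=n+1$ and $b_k=-(\alpha_1+\dots+\alpha_{k+1})$. Theorem 1 therefore classifies all these partially exchangeable Gibbs partitions.

For instance, let $\alpha_1+\dots+\alpha_k=ck^q$ with $0<c<1$ and $0<q\le1$. There is a phase transition at $q=1/2$: the triangle has type II for $q\le1/2$ and type IV for $q>1/2$. For $1/2<q<1$, Theorem 2 shows that under every $P_{Y^y}$ with $y\in\mathbb R$,
$$K_n\sim\bigl(c(1-q)\log n\bigr)^{1/(1-q)}\quad\text{almost surely}.$$
So no limit of the form $\lim K_n/c_n$ separates these extreme solutions.

**An interval and an isolated point.** For $a_n=n+2^{-n}$ and $b_k=-k$, the triangle has type IV with $D=2$. The map $\pi$ identifies its boundary with $[0,\tfrac12]\cup\{1\}$.
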